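# Nonabelian extensions of Lie algebroids from one long exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo, Mencattini, Rubtsov and Tortella proved that extensions of a holomorphic Lie algebroid with prescribed kernel and outer action are obstructed by a class in a third hypercohomology group. When the class vanishes, the extensions form a torsor under the second. We give a short proof that yields both statements at once: the set of extensions is a fibre of a homomorphism in a long exact sequence of abelian groups. The proof needs no Čech cocycles, Stein covers, enveloping algebras or free Lie algebroids, and it works on any ringed space.

## 1. Introduction

### The theorem

Let $X$ be a topological space, $R$ a commutative ring, and $\mathcal O$ a sheaf of commutative $R$-algebras on $X$. The main case is a complex manifold with its holomorphic functions and $R=\mathbb C$. All formulas refer to local sections.

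A *Lie algebroid* is an $\mathcal O$-module $B$ with an $R$-bilinear Lie bracket and an $\mathcal O$-linear, bracket-preserving anchor $a\colon B\to\mathcal Der_R(\mathcal O)$ satisfying the Leibniz rule $[b,fb']=f[b,b']+a(b)(f)\,b'$. Fix a Lie algebroid $B$ that is locally free of finite rank. Fix also a sheaf $L$ of $\mathcal O$-Lie algebras, that is, a Lie algebroid with zero anchor.

Let $\operatorname{Der}(L)$ be the Lie algebroid of pairs $(D,v)$, where $v\in\mathcal Der_R(\mathcal O)$ and $D$ is a derivation of the bracket of $L$ with $D(fl)=fDl+v(f)l$. We usually omit the symbol $v$. The map $\operatorname{ad}\colon L\to\operatorname{Der}(L)$ has as kernel the centre $Z$ of $L$, and its cokernel is denoted $\operatorname{Out}(L)$. Fix a *coupling*, that is, a morphism of Lie algebroids
$$\bar\alpha\colon B\to\operatorname{Out}(L).$$

An extension of Lie algebroids $0\to L\to A\xrightarrow{\pi}B\to0$ *induces* $\bar\alpha$ if $[x,-]|_L$ represents $\bar\alpha(\pi x)$ for all $x\in A$. Two extensions are *equivalent* if they are isomorphic by a map inducing the identity on $L$ and $B$. Let $\operatorname{Ext}(\bar\alpha)$ be the set of equivalence classes of extensions inducing $\bar\alpha$.

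Derivations preserve $Z$ and inner derivations kill it, so $\bar\alpha$ makes $Z$ a $B$-module. Let $K=\tau^{\ge1}\Omega_B^\bullet(Z)$ be its truncated de Rham complex. Thus $K^n=\mathcal Hom_{\mathcal O}(\Lambda^nB,Z)$ for $n\ge1$, $K^n=0$ for $n<1$, and
$$d\xi(b_0,\dots,b_n)=\sum_i(-1)^i\,b_i\cdot\xi(\dots\widehat{b_i}\dots)+\sum_{i<j}(-1)^{i+j}\xi([b_i,b_j],\dots\widehat{b_i}\dots\widehat{b_j}\dots).$$

**Theorem.** *There is a canonical class $\operatorname{ob}(\bar\alpha)\in\mathbb H^3(X,K)$ such that:*

1. *$\operatorname{Ext}(\bar\alpha)$ is nonempty if and only if $\operatorname{ob}(\bar\alpha)=0$;*
2. *in that case, $\operatorname{Ext}(\bar\alpha)$ is a torsor under $\mathbb H^2(X,K)$.*

For a complex manifold and coherent $L$, this is the main theorem of Bruzzo, Mencattini, Rubtsov and Tortella [BMRT, Theorem 3.2]. In that setting every extension is coherent, since it is locally $B\oplus L$.

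### Previous proofs

The theorem descends from work of Eilenberg and Mac Lane on groups [EM], of Mori and Hochschild on Lie algebras [Mo, H], and of Mackenzie on smooth Lie algebroids [Ma, Ch. 7]. Abelian extensions by $\mathcal O$ were classified in [BB, §2.1] and [T]. I know of two proofs of the nonabelian theorem for sheaves.

The proof in [BMRT] first treats Stein manifolds. It then chooses a good Stein cover and local lifting data, and builds a Čech cochain with three components. One must verify four cocycle identities and independence of the lifting data. The existence criterion and the torsor structure each require a further argument.

Aldrovandi, Bruzzo and Rubtsov [ABR] gave an intrinsic proof for noetherian separated schemes over a field. It uses enveloping algebroids, the description of Lie algebroid cohomology as a derived functor, and a theory of free Lie algebroids. It first constructs the obstruction and then reduces the classification to the abelian case.

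### What is new

We construct, without making any choices, a complex of abelian sheaves $C\supset K$ that differs from $K$ only in degrees $1$ and $2$, and we prove the following.

**Proposition.** *There is an exact sequence of abelian groups*
$$0\longrightarrow\mathbb H^2(X,K)\longrightarrow\mathbb H^2(X,C)\xrightarrow{\ \varepsilon\ }H^0(X,\mathbb Z)\xrightarrow{\ \delta\ }\mathbb H^3(X,K)\tag{$*$}$$
*and a canonical bijection $\operatorname{Ext}(\bar\alpha)\cong\varepsilon^{-1}(1)$.*

**The Proposition implies the Theorem.** Put $\operatorname{ob}(\bar\alpha)=\delta(1)$. By exactness, $\varepsilon^{-1}(1)$ is nonempty exactly when $\delta(1)=0$, and it is then a coset of $\mathbb H^2(X,K)$. ∎

The idea is as follows. A change of splitting alters a bracket by an expression that is quadratic in the change, and this causes the computations in the Čech proof. But changes of splitting *compose* by addition. As a result, the candidate brackets on $B\oplus L$ form a torsor under an *abelian* sheaf, and the Jacobiator is an *affine* function on this torsor. The complex $C$ is the homogeneous form of that affine function.

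The ingredients are classical. The local formulas are those of [Ma]; see also [F], which notes that the gauge algebra is abelian. Identity (4) below is the Bianchi identity for an alternating bracket [NR, GX]. Torsors under two-term complexes are used in [BB] for the abelian case and in [Br] for Courant algebroids. The contribution here is the complex $C$ and the Proposition. Everything is proved below from basic sheaf cohomology.

Sections 2 and 3 contain the whole proof. Section 4, which the proof does not use, checks that our class and our action agree with those of [BMRT].

## 2. A standard lemma on abelian sheaves

Torsors are assumed locally nonempty, and actions are written additively.

**Lemma.** *Let $(C,\partial)$ be a complex of abelian sheaves with $C^n=0$ for $n<1$, and let $N=\ker(C^2\to C^3)$. Then $\mathbb H^2(X,C)$ is canonically the set of isomorphism classes of pairs $(S,\mu)$, where $S$ is a $C^1$-torsor and $\mu\colon S\to N$ satisfies $\mu(s+m)=\mu(s)+\partial m$.*

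*If $\varepsilon\colon C^2\to F$ is a homomorphism with $\varepsilon\partial=0$, the induced map $\mathbb H^2(X,C)\to H^0(X,F)$ sends $(S,\mu)$ to the section locally equal to $\varepsilon(\mu(s))$.*

*Proof.* We may replace $C$ by $[C^1\to N]$, since the quotient has no cohomology sheaves in degrees $\le2$. Embed $C^1$ in an injective sheaf $I$ and put
$$Q=(I\oplus N)/\{(m,\partial m):m\in C^1\}.$$
The inclusion of $[C^1\to N]$ in the complex $[I\to Q]$ with differential $u\mapsto(-u,0)$ is a quasi-isomorphism. Since $H^1(X,I)=0$, we get
$$\mathbb H^2(X,C)=\operatorname{coker}\bigl(\Gamma(X,I)\to\Gamma(X,Q)\bigr).$$

Taking preimages in $I\oplus N$ identifies global sections of $Q$ with isomorphism classes of $C^1$-torsors $S$ equipped with an equivariant map $(e,\mu)\colon S\to I\oplus N$. For a given $S$, the local equivariant maps $e\colon S\to I$ form an $I$-torsor. So a global $e$ exists and is unique up to adding an element of $\Gamma(X,I)$. Passing to the cokernel therefore amounts to forgetting $e$.

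The bijection does not depend on $I$, because any two choices are related by a map extending the identity of $C^1$. For the last assertion, extend $\varepsilon$ to $Q$ by $(u,n)\mapsto\varepsilon(n)$. ∎

## 3. Proof of the Proposition

### Step 1. Admissible brackets

Let $V=B\oplus L$, with projection $\pi\colon V\to B$. By a *bracket* on $V$ over an open set we mean an alternating $R$-bilinear operation that satisfies the Leibniz rule for the anchor $a\pi$ and is preserved by the maps $L\to V\to B$. The brackets are exactly the operations
$$[b+l,\ b'+l']=[b,b']_B+\rho(b,b')+\alpha_bl'-\alpha_{b'}l+[l,l']_L.\tag{1}$$
Here $\rho\in\mathcal Hom_{\mathcal O}(\Lambda^2B,L)$, and the operator $\alpha_b$ on $L$ is $\mathcal O$-linear in $b$ and satisfies $\alpha_b(fl)=f\alpha_bl+a(b)(f)l$.

The Jacobiator $J(x,y,z)=\sum_{\rm cyc}[x,[y,z]]$ is alternating and vanishes on $L\times L\times L$. Its other components are read off from (1):
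$$\begin{aligned}J(b,l,l')&=\alpha_b[l,l']-[\alpha_bl,l']-[l,\alpha_bl'],\\ J(b,b',l)&=\bigl([\alpha_b,\alpha_{b'}]-\alpha_{[b,b']_B}-\operatorname{ad}\rho(b,b')\bigr)l,\end{aligned}\tag{2}$$
$$J(b,b',b'')=\sum_{\rm cyc}\bigl(\alpha_b\,\rho(b',b'')-\rho([b,b']_B,b'')\bigr).\tag{3}$$

Call a bracket *admissible* if

* $J$ vanishes whenever one argument lies in $L$, and
* $[x,-]|_L$ represents $\bar\alpha(\pi x)$ for all $x\in V$.

Let $P$ be the sheaf of admissible brackets. By (2), its sections are the pairs $p=(\alpha,\rho)$ such that $\alpha\colon B\to\operatorname{Der}(L)$ lifts $\bar\alpha$ and $\operatorname{ad}\rho$ is the curvature of $\alpha$.

Such pairs exist locally. Indeed, $\bar\alpha$ lifts locally because $B$ is locally free. The curvature of a lift takes values in $\operatorname{ad}L$ because $\bar\alpha$ preserves brackets, and it lifts locally to $L$ because $\Lambda^2B$ is locally free.

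For $p\in P$, the Jacobiator $J_p$ is determined by (3). This expression is the covariant differential of $\rho$, so it is an $L$-valued $3$-form on $B$. (If $b''$ is replaced by $fb''$, the four terms containing derivatives of $f$ cancel in pairs.)

Every alternating bilinear operation satisfies
$$\sum_{i=0}^3(-1)^i[x_i,J(\dots\widehat{x_i}\dots)]+\sum_{i<j}(-1)^{i+j}J([x_i,x_j],\dots\widehat{x_i}\dots\widehat{x_j}\dots)=0.\tag{4}$$
To see this, let $(i,j,m,n)$ run over the permutations of $(0,1,2,3)$ with $i<j$, and let $\sigma$ be the sign. The first sum consists of the twelve terms $\sigma[x_m,[x_n,[x_i,x_j]]]$. The second consists of their negatives and the six terms $-\sigma[[x_i,x_j],[x_m,x_n]]$ with $m<n$, which cancel in pairs.

Apply (4) to $p$. For $x_0\in L$ it reduces to $[x_0,J_p(x_1,x_2,x_3)]=0$, so $J_p$ takes values in $Z$. For $x_0,\dots,x_3\in B$ it then says that $J_p$ is closed. Thus
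$$J_p\in K^3,\qquad dJ_p=0.\tag{5}$$

### Step 2. The admissible brackets form a torsor under an abelian sheaf

Let $M=\mathcal Hom_{\mathcal O}(B,L)\supset K^1$. For $\phi\in M$, let $g_\phi=\mathrm{id}+\phi\pi$. This automorphism of $V$ induces the identity on $L$ and $B$, and
$$g_\phi\, g_{\phi'}=g_{\phi+\phi'}.$$
For $p\in P$ and $(\phi,\gamma)\in M\oplus K^2$, define a bracket $p+(\phi,\gamma)$ by
$$[x,y]_{p+(\phi,\gamma)}=g_\phi^{-1}[g_\phi x,\,g_\phi y]_p+\gamma(\pi x,\pi y).$$

Since $g_\phi$ induces the identity on $L$ and $B$, pulling back by $g_\phi$ preserves admissibility, leaves $J_p$ unchanged, and commutes with adding $\gamma$. Adding $\gamma$ replaces $\rho$ by $\rho+\gamma$. This preserves admissibility by (2) and adds $d\gamma$ to the Jacobiator by (3). So the abelian sheaf $M\oplus K^2$ acts on $P$, and
$$J_{p+(\phi,\gamma)}=J_p+d\gamma.\tag{6}$$

*The action is locally transitive.* The element $(\phi,\gamma)$ changes $\alpha$ to $\alpha+\operatorname{ad}\phi$. Two lifts of $\bar\alpha$ differ by a linear map $B\to\operatorname{ad}L$, which is locally of the form $\operatorname{ad}\phi$. Two admissible brackets with the same $\alpha$ have the same $\operatorname{ad}\rho$, so they differ by a section of $K^2$.

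*All stabilizers are equal.* If $(\phi,\gamma)$ fixes $p$, then $\operatorname{ad}\phi=0$, that is, $\phi\in K^1$. For $\phi\in K^1$, formula (1) shows that $(\phi,\gamma)$ fixes $\alpha$ and adds to $\rho(b,b')$ the term
$$\alpha_b\phi(b')-\alpha_{b'}\phi(b)-\phi([b,b']_B)+\gamma(b,b')=(d\phi+\gamma)(b,b').$$

Therefore $P$ is a torsor under
$$G=(M\oplus K^2)\big/\{(\psi,-d\psi):\psi\in K^1\}.$$

### Step 3. The exact sequence

Like any torsor under an abelian sheaf, $P$ is the fibre over $1$ in an exact sequence
$$0\longrightarrow G\longrightarrow E\xrightarrow{\ \varepsilon\ }\mathbb Z_X\longrightarrow0.$$
Explicitly, $E$ is the sheaf of formal expressions $h+np$, with $h\in G$, $n\in\mathbb Z_X$ and $p\in P$, modulo the relation $h+n(p+h')=(h+nh')+np$. The map $\varepsilon$ sends $h+np$ to $n$. Each local section $p$ identifies $E$ with $G\oplus\mathbb Z_X$. The transition maps $(h,n)\mapsto(h+nh',n)$ are additive, so $E$ is an abelian sheaf.

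Define, with $M$ in degree $1$,
$$C=\bigl[\,M\xrightarrow{\ \partial\ }E\xrightarrow{\ \partial\ }K^3\xrightarrow{\ d\ }K^4\to\cdots\bigr],$$
$$\partial\phi=(\phi,0),\qquad\partial\bigl((\phi,\gamma)+np\bigr)=d\gamma+nJ_p.$$
The second map is well defined by (6) and $d^2=0$. By (5), $C$ is a complex.

The inclusion $K^1\subset M$ and the injection $\gamma\mapsto(0,\gamma)$ make $K$ a subcomplex of $C$, because $(\psi,0)=(0,d\psi)$ in $G$ for $\psi\in K^1$. The quotient is $[M/K^1\to E/K^2]$. Its differential maps $M/K^1$ isomorphically onto $G/K^2$, so it is injective with cokernel $E/G=\mathbb Z_X$.

Hence $\varepsilon\colon C/K\to\mathbb Z_X[-2]$ is a quasi-isomorphism. The long exact sequence of $0\to K\to C\to C/K\to0$ now gives $(*)$.

### Step 4. The fibre over 1

By the Lemma, $\varepsilon^{-1}(1)\subset\mathbb H^2(X,C)$ is the set of isomorphism classes of pairs consisting of an $M$-torsor $S$ and a map $\mu\colon S\to P$ with
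$$J_{\mu(s)}=0,\qquad\mu(s+\phi)=\mu(s)+(\phi,0).\tag{7}$$
We show that such a pair is the same thing as an extension, described in all of its local splittings.

Let $A$ be an extension inducing $\bar\alpha$. Its $\mathcal O$-linear splittings $s\colon B\to A$ form an $M$-torsor $S$, since $B$ is locally free. Each $s$ gives a local isomorphism of modules
$$u_s\colon V\to A,\qquad b+l\mapsto s(b)+l,$$
and $u_{s+\phi}=u_sg_\phi$. Let $\mu(s)$ be the pullback of the bracket of $A$ by $u_s$. This bracket is admissible, and (7) holds.

Conversely, let $(S,\mu)$ satisfy (7). Each local section $s$ gives a local extension $A_s=(V,\mu(s))$ inducing $\bar\alpha$, and $g_\phi\colon A_{s+\phi}\to A_s$ is an equivalence. Two local sections of $S$ differ on their common domain by a unique $\phi$, and $g_\phi g_{\phi'}=g_{\phi+\phi'}$. So the $A_s$ glue to an extension $A$, with local equivalences $u_s\colon A_s\to A$ satisfying $u_{s+\phi}=u_sg_\phi$.

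Both constructions respect isomorphisms, and they are mutually inverse. Starting from $A$, the maps $u_s$ identify the glued extension with $A$. Starting from $(S,\mu)$, the equivariant map $s\mapsto u_s|_B$ identifies $S$ with the torsor of splittings of the glued extension, compatibly with $\mu$.

Thus $\operatorname{Ext}(\bar\alpha)\cong\varepsilon^{-1}(1)$. This proves the Proposition and the Theorem. ∎

## 4. Complements

**The class agrees with that of [BMRT].** That paper chooses a cover $(U_i)$, sections $p_i=(\alpha_i,\rho_i)\in P(U_i)$, and sections $\phi_{ij}\in M(U_{ij})$ with $\alpha_j-\alpha_i=\operatorname{ad}\phi_{ij}$. By (1), $p_j=p_i+(\phi_{ij},t_{ij})$, where
$$t_{ij}(b,b')=(\rho_j-\rho_i-d_{\alpha_i}\phi_{ij})(b,b')-[\phi_{ij}(b),\phi_{ij}(b')]$$
and $d_{\alpha_i}$ is the covariant differential.

Use the total differential $\partial+(-1)^n\check\delta$ on Čech cochains with values in $C^n$. The cochain $(p_i,-\phi_{ij})$ of $C$ lifts $1\in H^0(X,\mathbb Z)$. So $\delta(1)$ is represented by its total differential,
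$$\bigl(d_{\alpha_i}\rho_i,\quad t_{ij},\quad\phi_{jk}-\phi_{ik}+\phi_{ij}\bigr).$$
Multiplying Čech $m$-cochains by $(-1)^{m(m-1)/2}$ only changes the sign convention for the total complex. It turns this triple into the obstruction cocycle $(\lambda_i,t_{ij},q_{ijk})$ of [BMRT, §3.3]. In particular, the cocycle identities and the independence of all choices follow without further computation.

**The action agrees with that of [BMRT].** Let an extension have local splittings $s_i$. Put $\mu(s_i)=(\alpha_i,\rho_i)$ and $\phi_{ij}=s_j-s_i$. Its class in $\mathbb H^2(X,C)$ is represented by $(\mu(s_i),-\phi_{ij})$. Indeed, in the complex $[I\to Q]$ of the Lemma, this cocycle differs from the global section $(e(s_i),\mu(s_i))$ of $Q$ by the total differential of $(e(s_i))$.

Adding a cocycle $(\gamma_i,-\psi_{ij})$ of $K$ therefore replaces $(\alpha_i,\rho_i,\phi_{ij})$ by $(\alpha_i,\rho_i+\gamma_i,\phi_{ij}+\psi_{ij})$. This is the action defined in [BMRT].

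**Lie–Rinehart algebras.** Local freeness of $B$ was used only through the exactness of the functors $\mathcal Hom_{\mathcal O}(B,-)$ and $\mathcal Hom_{\mathcal O}(\Lambda^2B,-)$. The proof therefore also applies when $X$ is a point and $B$ is projective of any rank. This gives the extension theorem for Lie–Rinehart algebras in [BMRT, §3.2] as a special case.
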